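\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bm,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\bX}{{\bm X}}
\newcommand{\bV}{{\bm V}}
\newcommand{\bP}{{\bm P}}
\newcommand{\uw}{\underline{w}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Tracer particles in a boson gas]{Tracer particles in an interacting boson gas:\\ a short proof by adding one boson}
\author{Claude}
\date{Autonomous unpublished manuscript}

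\begin{document}

\begin{abstract}
We give a short proof of C\'ardenas' mean-field limit for $m\geq1$ tracer particles of mass $N$ in a gas of $N$ bosons on average, Coulomb interactions between the bosons included. We compare the wave function of $n+1$ bosons with that of $n$ bosons tensored with the mean-field solution. Duhamel's formula bounds the difference by the error in a law of large numbers, and Bose symmetry bounds that error by the difference. No fluctuation dynamics, particle number cut-off or higher moment is needed. The argument requires weaker hypotheses than the original one and improves the rate from $N^{-1/4}$ to $N^{-1/2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the model of \cite{Car}, in which $m\geq1$ heavy \emph{tracer particles} move through a gas of interacting bosons. One large parameter $N\geq1$ gives both the mass of a tracer and the mean number of bosons. The state space is
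\[
\mathscr H:=L^2(\R^{3m},\mathrm d\bX)\otimes\mathcal F_b,
\qquad
\mathcal F_b:=\bigoplus_{n\geq0}L^2(\R^3)^{\otimes_{\rm sym}n},
\]
where $\bX=(X^{(1)},\dots,X^{(m)})$ lists the tracer positions. We write $\bP=-\ii\nabla_\bX$ for their momenta, and $a_x^*,a_x$ for the creation and annihilation operators on $\mathcal F_b$.

C\'ardenas proved that, as $N\to\infty$, the tracers follow a classical trajectory and the gas remains condensed in the solution of a Hartree equation. Our purpose is to give an elementary and self-contained proof of this fact.

\subsection{The Hamiltonian}
Let $v$ be the potential between two bosons and $w$ the potential between a boson and a tracer. Put $\uw(x,\bX):=\sum_{\ell=1}^m w(x-X^{(\ell)})$. With $n\geq0$ bosons present, the Hamiltonian is
\begin{equation}\label{eq:H}
H_{N,n}:=-\frac{\Delta_\bX}{2N}+\sum_{j=1}^n\big(-\Delta_{x_j}+\uw(x_j,\bX)\big)+\frac1N\sum_{1\leq i<j\leq n}v(x_i-x_j).
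\end{equation}
The \emph{microscopic dynamics} on $\mathscr H$ is
\[
\Psi_{N,t}:=e^{-\ii t\mathcal H_N}\Psi_{N,0},\qquad \mathcal H_N:=\bigoplus_{n\geq0}H_{N,n}.
\]

\subsection{The Mean-Field Equations}
The limit is described by a trajectory $\bX_t\in\R^{3m}$ and a one-particle wave function $\vp_t$, which solve
\begin{equation}\label{eq:mf}
\begin{cases}
\ddot\bX_t=-\int_{\R^3}\nabla_\bX\uw(x,\bX_t)\,|\vp_t(x)|^2\dd x,\\[1mm]
\ii\partial_t\vp_t=(-\Delta+U_t)\vp_t,\qquad U_t:=\uw(\cdot,\bX_t)+v*|\vp_t|^2,\\[1mm]
(\bX_t,\dot\bX_t,\vp_t)|_{t=0}=(\bX_0,\bV_0,\vp_0).
\end{cases}
\end{equation}
As in \cite{Car}, a solution means a mild solution for which $(\bX_t,\dot\bX_t,\vp_t)$ is continuous in $\R^{6m}\times H^1(\R^3)$. Section~\ref{sec:wp} shows that there is exactly one, and that it is global.

\section{Main Results}

\subsection{Discussion of Main Results}
We make two assumptions.

\begin{condition}[Initial Data]\label{c:data}
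The initial state is the product of a tracer wave function and a coherent state,
\[
\Psi_{N,0}=u_{N,0}\otimes\bigoplus_{n\geq0}\sqrt{\pi_n}\,\vp_0^{\otimes n},
\qquad \pi_n:=e^{-N}\frac{N^n}{n!}.
\]
Here $\vp_0\in H^1(\R^3)$ and $u_{N,0}\in L^2(\R^{3m})$ have $L^2$-norm one, and there are $\bX_0,\bV_0\in\R^{3m}$ and $C_0>0$ such that, for all $N\geq1$,
\[
\big\||\bX-\bX_0|\,u_{N,0}\big\|+\big\||N^{-1}\bP-\bV_0|\,u_{N,0}\big\|\leq C_0N^{-1/2}.
\]
\end{condition}

\begin{condition}[Potentials]\label{c:pot}
The function $w\in C_b^2(\R^3)$ is real. The function $v$ is real and even, and there is $\kappa>0$ such that $\|vf\|_{L^2}\leq\kappa\|f\|_{H^1}$ for all $f\in H^1(\R^3)$.
\end{condition}

The one-particle density $\Gamma_{N,t}$ is the operator on $L^2(\R^3)$ with kernel $N^{-1}\langle\Psi_{N,t},a_y^*a_x\Psi_{N,t}\rangle$. It will be compared with the projection $|\vp_t\rangle\langle\vp_t|$, whose kernel is $\vp_t(x)\overline{\vp_t(y)}$. (Both kernels are transposed in \cite{Car}, which does not affect the trace norm.)

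\begin{theorem}\label{t:1}
Assume Conditions~\ref{c:data} and~\ref{c:pot}, and let $(\bX_t,\vp_t)$ solve \eqref{eq:mf}. There is $C>0$ such that, for all $t\geq0$ and $N\geq1$,
\[
\big|\langle\Psi_{N,t},\bX\Psi_{N,t}\rangle-\bX_t\big|
+\big|N^{-1}\langle\Psi_{N,t},\bP\Psi_{N,t}\rangle-\dot\bX_t\big|
\leq\frac{Ce^{Ct}}{\sqrt N}.
\]
\end{theorem}

\begin{theorem}\label{t:2}
In the setting of Theorem~\ref{t:1}, there is $C>0$ such that, for all $t\geq0$ and $N\geq1$,
\[
\Tr\big|\,\Gamma_{N,t}-|\vp_t\rangle\langle\vp_t|\,\big|\leq\frac{Ce^{Ct}}{\sqrt N}.
\]
\end{theorem}

\begin{remark}[Hypotheses]
These statements contain \cite[Theorems 2.1 and 2.2]{Car}, which have the rate $N^{-1/4}$. Condition~\ref{c:data} is the case $p=1$ of a moment bound that is assumed there for $1\leq p\leq3$. The potentials allowed there are $w\in C_b^3$ and $v=\lambda|x|^{-1}+v_2$, with $\lambda\in\R$ and $v_2\in L^\infty$ even. By Hardy's inequality they satisfy Condition~\ref{c:pot} with $\kappa=2|\lambda|+\|v_2\|_\infty$.
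\end{remark}

\begin{remark}[Convergence Rates]
The power of $N$ in Theorem~\ref{t:1} is sharp, already at $t=0$. To see this, take $u_{N,0}=N^{3m/4}e^{\ii N\bV_0\cdot\bX}u(\sqrt N(\bX-\bX_0))$, where $u$ is a normalized Schwartz function with nonzero mean position. This power is announced in \cite[Remark 2.4]{Car} under the stronger assumptions $p=4$ and $w\in C_b^4$. We do not claim that the power in Theorem~\ref{t:2} is sharp.
\end{remark}

\subsubsection*{Earlier work and our contribution}
Derivations of the Hartree equation go back to \cite{Hep,GV,Spo}. The works closest to ours are the following.
\begin{enumerate}
\item C\'ardenas \cite{Car} follows the coherent state method of Rodnianski and Schlein \cite{RS}. He regularizes the fluctuation dynamics, truncates it in the particle number, and propagates sixth moments of the tracer variables together with the third moment of the number operator. He then removes the truncation and the regularization. The case $m=1$ had been studied by Chen and Soffer \cite{CS}, using translation invariance.

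\item Pickl's method \cite{Pic} differentiates the fraction of particles outside the condensate. The resulting commutator is expanded in the projections $p=|\vp_t\rangle\langle\vp_t|$ and $q=1-p$ of two particles, and each type of term is estimated separately. Knowles and Pickl \cite{KP} obtain in this way the rate $N^{-1/2}$ for Coulomb interactions without tracers. Ben Porat and Golse \cite{BG} recast the method in terms of quantum empirical measures. The projections in Lemma~\ref{l:lln} come from \cite{Pic}, and the use of $\|v^2*|\vp_t|^2\|_\infty$ to control the singularity comes from \cite{KP}.

\item Deckert, Fr\"ohlich, Pickl and Pizzo \cite{DFPP} apply Pickl's method to a tracer in an ideal gas of large volume. The idea of estimating the spread in position and velocity together with the error in the gas is theirs. They also point out that a pair interaction can be added by means of \cite{Pic}. We expect that this route would give the rate $N^{-1/2}$ here as well.

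\item Leopold and Pickl \cite{LP} measure the coherence of a radiation field by the norm of $(N^{-1/2}a-\text{classical field})\Psi$. By Remark~\ref{r:fluct}, our quantity $\delta_n$ below is the $n$-particle component of such an expression.
\end{enumerate}
Our contribution is to estimate $\delta_n$ directly, at fixed $n$, by the unitarity of the dynamics with $n+1$ bosons. No counting functional is differentiated and no commutator with $v$ is expanded. A single time-independent inequality handles both the pair interaction and the force on the tracers. We are not aware of an earlier proof along these lines. In spirit it resembles the cavity method for spin glasses \cite{MPV} and the coupling proof of classical propagation of chaos \cite{Szn}.

\subsubsection*{Idea of the proof}
Let $\psi_n$ be the evolved state with exactly $n$ bosons. An additional boson at the point $y$ feels the potential
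\[
\uw(y,\bX)+\frac1N\sum_{j=1}^nv(x_j-y).
\]
If this were $U_t(y)$, we would have $\psi_{n+1}=\psi_n\otimes\vp_t$. So $\delta_n=\|\psi_{n+1}-\psi_n\otimes\vp_t\|$ grows only through the spread of $\bX$ and the error in a law of large numbers for $x_1,\dots,x_n$. On the other hand, $\psi_{n+1}$ is symmetric. If the added boson is in the state $\vp_t$ up to an error $\delta_n$, then so is every other boson, and this gives the law of large numbers with an error linear in $\delta_n$. Gr\"onwall's inequality closes the loop.

\subsubsection*{Organization of the paper}
Section~\ref{sec:add} states the estimate at fixed $n$ and proves the law of large numbers. Section~\ref{sec:main} deduces Theorems~\ref{t:1} and~\ref{t:2}. Section~\ref{sec:dyn} proves the estimate at fixed $n$. Section~\ref{sec:wp}, which is independent of Sections~\ref{sec:add}--\ref{sec:dyn}, treats the mean-field equations.

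\subsubsection*{Notation}
Unlabelled norms of functions are $L^2$-norms, and inner products are antilinear in the first argument. For $1\leq k\leq3m$, the components of $\bX$, $\bP$ and $\bX_t$ are $X_k$, $P_k$ and $X_k(t)$, and $\partial_k=\partial/\partial X_k$. The constant $C$ may change from line to line. It depends only on $m$, $\kappa$, $\|w\|_{C_b^2}$, $C_0$, $|\bV_0|$ and $\|\vp_0\|_{H^1}$.

\subsubsection*{Fundamental estimates}
We use two standard facts.

\smallskip\noindent\textbf{Potential Estimate.}
Since the $H^1$-norm is translation invariant, Condition~\ref{c:pot} gives
\begin{equation}\label{eq:hardy}
\sup_{y\in\R^3}\|v(\cdot-y)f\|\leq\kappa\|f\|_{H^1}.
\end{equation}

\noindent\textbf{Duhamel Estimate.}
We let $H=H_{N,n}$ act on all of $L^2(\R^{3m+3n})$, with no symmetry imposed. By \eqref{eq:hardy}, its potential is bounded from $H^1$ to $L^2$. Hence, by the Kato--Rellich theorem \cite[Theorem X.12]{ReSi}, $H$ is self-adjoint on $H^2$ and bounded below, with form domain $H^1$. In particular, $e^{-\ii tH}$ is a strongly continuous group on $H^1$, and $H$ extends by duality to a map $L^2\to H^{-2}$. If $f,r\in C([0,\infty);L^2)$ and $\ii\partial_tf=Hf+r$ in $H^{-2}$, then
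\begin{equation}\label{eq:duhamel}
\|f_t\|\leq\|f_0\|+\int_0^t\|r_s\|\dd s.
\end{equation}
Indeed, for $\zeta\in H^2$ the function $s\mapsto\langle e^{-\ii(s-t)H}\zeta,f_s\rangle$ has derivative $-\ii\langle e^{-\ii(s-t)H}\zeta,r_s\rangle$. Integrate over $[0,t]$ and take the supremum over $\|\zeta\|=1$.

\section{Adding One Boson}\label{sec:add}

The dynamics conserves the number of bosons, so
\begin{equation}\label{eq:sectors}
\Psi_{N,t}=\bigoplus_{n\geq0}\sqrt{\pi_n}\,\psi_{n,t},
\qquad
\psi_{n,t}:=e^{-\ii tH_{N,n}}\big(u_{N,0}\otimes\vp_0^{\otimes n}\big).
\end{equation}
Each $\psi_{n,t}$ is a unit vector and is symmetric in the boson variables. We always call the last variable of $\psi_{n+1,t}$ and of $\psi_{n,t}\otimes\vp_t$ by the name $y$. The three errors to be estimated are
\begin{align*}
\xi_n(t)&:=\sum_{k=1}^{3m}\big\|\big(X_k-X_k(t)\big)\psi_{n,t}\big\|,\\
\eta_n(t)&:=\sum_{k=1}^{3m}\big\|\big(N^{-1}P_k-\dot X_k(t)\big)\psi_{n,t}\big\|,\\
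\delta_n(t)&:=\big\|\psi_{n+1,t}-\psi_{n,t}\otimes\vp_t\big\|.
\end{align*}
We also set
\[
\ve_n:=\Big|\frac nN-1\Big|+\frac{\sqrt n}N.
\]

\begin{theorem}\label{t:key}
Assume Conditions~\ref{c:data} and~\ref{c:pot}. For all $n\geq0$, $N\geq1$ and $t\geq0$,
\[
\xi_n(t)+\eta_n(t)+\delta_n(t)\leq Ce^{Ct}\big(N^{-1/2}+\ve_n\big).
\]
\end{theorem}

The proof is given in Section~\ref{sec:dyn}. It rests on the next lemma, in which time plays no role.

\begin{lemma}[Law of Large Numbers]\label{l:lln}
Let $n\geq0$. Let $\vp\in L^2(\R^3)$ and $\psi\in L^2(\R^{3m+3n})$ be unit vectors, with $\psi$ symmetric in $x_1,\dots,x_n$, and put $\Phi:=\psi\otimes\vp$. Let $g(x,y,\bX)$ be a real measurable function with
\begin{equation}\label{eq:g}
\sup_{y,\bX}\int g(x,y,\bX)^2|\vp(x)|^2\dd x\leq K^2,
\qquad
\sup_{x,\bX}\int g(x,y,\bX)^2|\vp(y)|^2\dd y\leq K^2,
\end{equation}
and put $\bar g(y,\bX):=\int g(x,y,\bX)|\vp(x)|^2\dd x$. Then, for every $\chi\in L^2(\R^{3m+3n+3})$ that is symmetric in $x_1,\dots,x_n,y$,
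\begin{equation}\label{eq:lln}
\Big\|\Big(\frac1N\sum_{j=1}^ng(x_j,y,\bX)-\bar g(y,\bX)\Big)\Phi\Big\|\leq6K\big(\|\chi-\Phi\|+\ve_n\big).
\end{equation}
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $|\bar g|\leq K$. This settles the case $n=0$, since $\ve_0=1$. Let $n\geq1$. Write $p_j$ for the projection $|\vp\rangle\langle\vp|$ in the variable $x_j$, put $q_j:=1-p_j$, and define $q_y$ in the same way. The number $\alpha:=\|q_j\Phi\|=\|q_j\psi\|\leq1$ does not depend on $j$. Since $\chi$ is symmetric and $q_y\Phi=0$,
\begin{equation}\label{eq:alpha}
\alpha\leq\|q_1\chi\|+\|\chi-\Phi\|=\|q_y(\chi-\Phi)\|+\|\chi-\Phi\|\leq2\|\chi-\Phi\|.
\end{equation}

Put $h_j:=g(x_j,y,\bX)-\bar g(y,\bX)$, and split $h_j=h_jq_j+A_j$ with $A_j:=h_jp_j$. We have $q_j\Phi=(q_j\psi)\otimes\vp$. Integrating first in $y$ and using the second bound in \eqref{eq:g}, we get
\[
\|h_jq_j\Phi\|\leq2K\alpha.
\]
For fixed $y$ and $\bX$, the function $h_j$ has mean zero and variance at most $K^2$ with respect to $|\vp(x_j)|^2\dd x_j$. Therefore $A_j=q_jA_j$, and $A_j$ has operator norm at most $K$. For $i\neq j$, the projection $q_i$ commutes with $q_j$ and with $A_j$, so
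\[
|\langle A_i\Phi,A_j\Phi\rangle|=|\langle q_iA_i\Phi,q_jA_j\Phi\rangle|=|\langle A_iq_j\Phi,A_jq_i\Phi\rangle|\leq K^2\alpha^2.
\]
Thus $\|\sum_jA_j\Phi\|^2\leq K^2(n+n^2\alpha^2)$, and altogether
\[
\Big\|\sum_{j=1}^nh_j\Phi\Big\|\leq K\big(3n\alpha+\sqrt n\big).
\]

The function multiplying $\Phi$ in \eqref{eq:lln} is $\frac1N\sum_jh_j+(\frac nN-1)\bar g$. Since $\alpha\leq1$, we have $\frac nN\alpha\leq\alpha+|\frac nN-1|$. The left side of \eqref{eq:lln} is therefore at most $K(3\alpha+4\ve_n)$, and \eqref{eq:alpha} finishes the proof.
\end{proof}

\section{Proof of the Main Results}\label{sec:main}

It suffices to average Theorem~\ref{t:key} over $n$. The Poisson law $(\pi_n)$ has mean $N$ and variance $N$, so $\sum_n\pi_n\ve_n^2\leq4/N$. Consequently,
\begin{equation}\label{eq:avg}
\sum_{n\geq0}\pi_n\big(\xi_n(t)^2+\eta_n(t)^2+\delta_n(t)^2\big)\leq\frac{Ce^{Ct}}N.
\end{equation}

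\begin{proof}[Proof of Theorem~\ref{t:1}]
By Cauchy--Schwarz and \eqref{eq:sectors},
\[
\big|\langle\Psi_{N,t},\bX\Psi_{N,t}\rangle-\bX_t\big|^2\leq\big\||\bX-\bX_t|\,\Psi_{N,t}\big\|^2\leq\sum_{n\geq0}\pi_n\,\xi_n(t)^2.
\]
The same holds for the velocity, with $\eta_n$ in place of $\xi_n$. Now apply \eqref{eq:avg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
Let $B$ be an operator on $L^2(\R^3)$ of norm at most one, and let $B_y$ denote its action in the variable $y$. By symmetry and the identity $(n+1)\pi_{n+1}=N\pi_n$,
\[
\Tr B\Gamma_{N,t}=\sum_{n\geq0}\frac{(n+1)\pi_{n+1}}N\langle\psi_{n+1,t},B_y\psi_{n+1,t}\rangle=\sum_{n\geq0}\pi_n\langle\psi_{n+1,t},B_y\psi_{n+1,t}\rangle.
\]
Replacing $\psi_{n+1,t}$ by the unit vector $\psi_{n,t}\otimes\vp_t$ changes the $n$-th inner product by at most $2\delta_n(t)$, and turns it into $\langle\vp_t,B\vp_t\rangle$. Taking the supremum over $B$, we obtain
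\[
\Tr\big|\,\Gamma_{N,t}-|\vp_t\rangle\langle\vp_t|\,\big|\leq2\sum_{n\geq0}\pi_n\,\delta_n(t).
\]
The claim follows from Cauchy--Schwarz and \eqref{eq:avg}.
\end{proof}

\begin{remark}\label{r:fluct}
The $n$-particle component of $a_y\Psi_{N,t}$ is $\sqrt{N\pi_n}\,\psi_{n+1,t}(\cdot,y)$. Hence
\[
\int_{\R^3}\big\|\big(a_y-\sqrt N\vp_t(y)\big)\Psi_{N,t}\big\|^2\dd y=N\sum_{n\geq0}\pi_n\,\delta_n(t)^2\leq Ce^{Ct}.
\]
The left side is the expected number of particles in the fluctuation state of \cite{Car}. It is thus bounded uniformly in $N$, whereas \cite[Theorem 3.1]{Car} gives $Ce^{Ct}N^{1/2}$.
\end{remark}

\section{Estimates at Fixed Particle Number}\label{sec:dyn}

\begin{proof}[Proof of Theorem~\ref{t:key}]
Fix $n$ and $N$. Write $H=H_{N,n}$ and $\psi=\psi_{n,t}$, and drop the index $n$ from $\xi$, $\eta$, $\delta$ and $\ve$. The initial data lie in $H^1$, so $\psi_{n,t}$ and $\psi_{n+1,t}$ are continuous in $H^1$ and continuously differentiable in $H^{-1}$. By Theorem~\ref{t:wp} below, the same holds for $\vp_t$; moreover $\|\vp_t\|=1$ and $\|\vp_t\|_{H^1}\leq C$ for all $t$. This regularity is enough to apply \eqref{eq:duhamel} in each of the three steps below. We also use that $\uw$ and $\partial_k\uw$ are bounded and Lipschitz in $\bX$, uniformly in $x$, and that $\||\bX-\bX_t|\psi\|\leq\xi(t)$.

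\medskip\noindent\textsc{Positions.}
For $\mu>0$, let $\theta$, $\theta'$, $\theta''$ be the function $z\mapsto\mu^{-1}\sin(\mu z)$ and its first two derivatives, evaluated at $z=X_k-X_k(t)$. Only the kinetic energy of the tracers fails to commute with $\theta$. Hence $f=\theta\psi$ solves $\ii\partial_tf=Hf+r$ with
\[
r=\ii\theta'\big(N^{-1}P_k-\dot X_k(t)\big)\psi+\frac{\theta''}{2N}\psi.
\]
We have $|\theta|\leq|z|$, $|\theta'|\leq1$ and $|\theta''|\leq\mu$. Apply \eqref{eq:duhamel}, let $\mu\downarrow0$ using Fatou's lemma, and sum over $k$. This gives
\begin{equation}\label{eq:xi}
\xi(t)\leq\xi(0)+\int_0^t\eta(s)\dd s.
\end{equation}
Since $\eta$ is continuous, $\xi$ is finite and locally bounded.

\medskip\noindent\textsc{Velocities.}
Let $g(x,\bX)=\partial_k\uw(x,\bX)$ and $\bar g(\bX)=\int g(x,\bX)|\vp_t(x)|^2\dd x$. Then $[P_k,H]=-\ii\sum_jg(x_j,\bX)$, and Newton's equation in \eqref{eq:mf} reads $\ddot X_k(t)=-\bar g(\bX_t)$. Hence $f=(N^{-1}P_k-\dot X_k(t))\psi$ solves $\ii\partial_tf=Hf+r$ with
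\[
\ii r=\Big(\frac1N\sum_{j=1}^ng(x_j,\bX)-\bar g(\bX)\Big)\psi+\big(\bar g(\bX)-\bar g(\bX_t)\big)\psi.
\]
The second term has norm at most $C\xi$. The norm of the first is unchanged if we tensor it with $\vp_t$. It is then at most $C(\delta+\ve)$, by Lemma~\ref{l:lln} with $\chi=\psi_{n+1,t}$ and $K=\|g\|_\infty$. Applying \eqref{eq:duhamel} and summing over $k$, we get
\begin{equation}\label{eq:eta}
\eta(t)\leq\eta(0)+C\int_0^t\big(\xi(s)+\delta(s)+\ve\big)\dd s.
\end{equation}

\medskip\noindent\textsc{The added boson.}
The product $\Phi=\psi\otimes\vp_t$ solves $\ii\partial_t\Phi=(H-\Delta_y+U_t(y))\Phi$, while \eqref{eq:H} gives
\[
H_{N,n+1}=H-\Delta_y+\uw(y,\bX)+\frac1N\sum_{j=1}^nv(x_j-y).
\]
Hence $f=\psi_{n+1,t}-\Phi$, which vanishes at $t=0$, solves $\ii\partial_tf=H_{N,n+1}f+r$ with
\[
r=\Big(\frac1N\sum_{j=1}^nv(x_j-y)-(v*|\vp_t|^2)(y)\Big)\Phi+\big(\uw(y,\bX)-\uw(y,\bX_t)\big)\Phi.
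\]
This source is continuous in $L^2$, because $\Phi$ is continuous in $H^1$. Its second term has norm at most $C\xi$. For the first we use Lemma~\ref{l:lln} with $\chi=\psi_{n+1,t}$ and $g=v(x-y)$. Since $v$ is even, \eqref{eq:hardy} gives both bounds in \eqref{eq:g} with $K=\kappa\|\vp_t\|_{H^1}\leq C$. So \eqref{eq:duhamel} yields
\begin{equation}\label{eq:delta}
\delta(t)\leq C\int_0^t\big(\xi(s)+\delta(s)+\ve\big)\dd s.
\end{equation}

\medskip\noindent\textsc{Conclusion.}
By \eqref{eq:xi}--\eqref{eq:delta}, the locally bounded function $G:=\xi+\eta+\delta+\ve$ satisfies $G(t)\leq G(0)+C\int_0^tG(s)\dd s$. By Condition~\ref{c:data}, $G(0)\leq3mC_0N^{-1/2}+\ve$. Gr\"onwall's inequality now gives the theorem.
\end{proof}

\section{Well-Posedness of the Mean-Field Equations}\label{sec:wp}

The following result is standard, and is also proved in \cite[Section 6]{Car}. We include a proof to keep the paper self-contained. In the spirit of Ozawa \cite{Oza}, we obtain the conservation laws without approximating by smoother solutions.

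\begin{theorem}\label{t:wp}
Assume Condition~\ref{c:pot}, and let $(\bX_0,\bV_0,\vp_0)\in\R^{6m}\times H^1(\R^3)$ with $\|\vp_0\|=1$. Then \eqref{eq:mf} has a unique solution, and it is global. It satisfies $\bX_t\in C^2$ and $\vp_t\in C(\R;H^1)\cap C^1(\R;H^{-1})$, and for all $t$,
\[
\|\vp_t\|=1,\qquad |\dot\bX_t|+\|\vp_t\|_{H^1}\leq C.
\]
\end{theorem}

\begin{proof}
\textsc{Local solutions.}
By \eqref{eq:hardy}, $\|v*(fg)\|_\infty\leq\kappa\|f\|_{H^1}\|g\|$. The Leibniz rule then gives $\|v*(fg)\|_{W^{1,\infty}}\leq C\|f\|_{H^1}\|g\|_{H^1}$. It follows that the potential $U\in W^{1,\infty}$, the nonlinearity $F:=U\vp\in H^1$ and the force in \eqref{eq:mf} are Lipschitz functions of $(\bX,\vp)$ on bounded subsets of $\R^{3m}\times H^1$. Since $e^{\ii t\Delta}$ is unitary on $H^1$, the contraction principle gives a unique maximal solution, which is global unless its norm blows up in finite time \cite[Chapter 4]{CH}. The stated regularity follows from the integral equations. It remains to prove the conservation of $\|\vp_t\|$ and the uniform bound, which together exclude blow-up.

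\medskip\noindent\textsc{Conservation laws.}
The function $e^{-\ii t\Delta}\vp_t$ is $C^1$ in $H^1$, with derivative $-\ii e^{-\ii t\Delta}F_t$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\|\vp_t\|^2=2\Im\langle\vp_t,F_t\rangle=0,
\qquad
\frac{\mathrm d}{\mathrm dt}\|\nabla\vp_t\|^2=2\Im\langle\nabla\vp_t,\nabla F_t\rangle.
\]
Put $\rho_t=|\vp_t|^2$ and $\uw_t=\uw(\cdot,\bX_t)$, and let $W(t):=\int(\uw_t+\frac12v*\rho_t)\rho_t\dd x$ be the potential energy. Since $v$ is even,
\[
W(s)-W(t)=\frac12\int(\uw_s-\uw_t)(\rho_s+\rho_t)\dd x+\frac12\Re\big\langle(U_s+U_t)(\vp_s+\vp_t),\vp_s-\vp_t\big\rangle.
\]
Divide by $s-t$ and let $s\to t$. In the inner product, the first argument tends to $4F_t$ in $H^1$, and the second tends to $\partial_t\vp_t=-\ii(-\Delta\vp_t+F_t)$ in $H^{-1}$. Thus
\[
\dot W(t)=-\dot\bX_t\cdot\ddot\bX_t+2\Im\langle\nabla F_t,\nabla\vp_t\rangle,
\]
and the energy $\frac12|\dot\bX_t|^2+\|\nabla\vp_t\|^2+W(t)$ is constant. Finally, $|W(t)|\leq m\|w\|_\infty+\frac\kappa2\|\vp_t\|_{H^1}$ is at most linear in $\|\vp_t\|_{H^1}$, so conservation of energy gives the uniform bound.
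\end{proof}

\end{document}
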